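\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\F{{}_2F_1}\def\ii{\mathrm{i}}
\newcommand{\st}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\cs}[1]{\par\vspace{4mm}\noindent\textsc{#1}}
\title{Hyperuniform Dirichlet random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Consider the Dirichlet random walk $W=X_1\Theta_1+\cdots+X_n\Theta_n$, where the weights have distribution $\mathcal{D}(q_1,\ldots,q_n)$ and the $\Theta_i$ are independent uniform directions of $\R^d$. We find all the cases where $W$ is hyperuniform and, more generally, all the cases where $\|W\|^2$ is beta distributed. The answer was known for $q_1=\cdots=q_n$. For arbitrary parameters there are exactly four walks besides the families of Le Ca\"er (2010). Two of them, governed by $\mathcal{D}(\frac13,\frac23,\frac23)$ and $\mathcal{D}(\frac13,\frac23,\frac43)$, are uniform in the unit ball of $\R^3$. The proof solves the equation
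$$\prod_{i=1}^n\F\Big(\frac{q_i}2,\frac{q_i+1}2;\frac d2;z\Big)=\F\Big(\frac Q2,\frac{Q+1}2;\frac k2;z\Big),\qquad Q=q_1+\cdots+q_n,$$
for every real $d>1$. We also classify the hyperuniform walks with infinitely many steps.

\vspace{4mm}\noindent\textsc{Keywords:} Dirichlet distributions, random flights, hyperuniformity, Gegenbauer functions, Dirichlet processes.

\vspace{4mm}\noindent\textsc{AMS classification:} 60E05, 60G50, 33C05.
\end{abstract}

\section{Introduction}

The object of this paper is the random vector
$$W=X_1\Theta_1+\cdots+X_n\Theta_n,\qquad n\geq2.$$
Here $X=(X_1,\ldots,X_n)\sim\mathcal{D}(q_1,\ldots,q_n)$, each $\Theta_i$ is uniform on the unit sphere of $\R^d$, and $X,\Theta_1,\ldots,\Theta_n$ are independent. We put $Q=q_1+\cdots+q_n$. A rotation invariant vector $W$ is called \textit{hyperuniform of type} $k>d$ when $\|W\|^2\sim\beta(\frac d2,\frac{k-d}2)$. For an integer $k$ this is the law of $d$ coordinates of a uniform unit vector of $\R^k$. The type $d+2$ is the uniform law in the ball.

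Le Ca\"er (2010) proved that the walk governed by $\mathcal{D}(q,\ldots,q)$ is hyperuniform exactly when $q=d-1$ or $q=\frac d2-1$. For these two values he also obtained hyperuniformity under $\mathcal{D}(q+1,q,\ldots,q)$. He observed later (2015) that this is the same walk up to the order of the steps. Letac and Piccioni (2014) reproved these results (their Theorems 6 and 9) by means of the transform $\E(1+\<y,W\>)^{-Q}$. For arbitrary $q_i$ they reduced hyperuniformity to the equation displayed in the abstract (their Corollary 8). Two-step walks are studied further by Le Ca\"er (2015) and, with other laws for the lengths, by Casini, Le Ca\"er and Martinelli (2015). For one-dimensional examples see Van Assche (1987) and Roozegar (2015). We know of no earlier converse for general $n$ and unequal parameters.

We give the complete converse (Theorem 5). It contains four walks which appear to be new:
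$$\begin{array}{c|c|c}
d&(q_1,\ldots,q_n)&k\\ \hline
2&(3,2,1,1,1)&6\\
3&(4,3,2,2)&9\\
3&(1/3,\,2/3,\,2/3)&5\\
3&(1/3,\,2/3,\,4/3)&5
\end{array}$$

Our starting point is the equation of Letac and Piccioni. In the symmetric case two moments suffice to solve it, but here the number of unknowns is unbounded. We therefore rewrite it as a factorization of a Gegenbauer function, and compare the singularities and the zeros of the two sides. This is prepared in Section 2. Section 3 states the classification, verifies the examples and splits the converse into two cases, which are settled in Sections 4 and 5. Section 6 treats the limits of Dirichlet walks. Classical formulas are quoted from Abramowitz and Stegun (1964), abbreviated AS.

\section{Dirichlet random walks and Gegenbauer functions}

For real $d>1$, let $U_d$ have density proportional to $(1-t^2)^{(d-3)/2}$ on $(-1,1)$. When $d$ is an integer, this is the law of one coordinate of $\Theta_1$. Since $\E(U_d^{2j})=(\frac12)_j/(\frac d2)_j$, the binomial series gives, for real $q$ and $|y|<1$,
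\begin{equation}\label{F}
\E(1+yU_d)^{-q}=F_{q,d}(y^2),\qquad F_{q,d}(z)=\F\Big(\frac q2,\frac{q+1}2;\frac d2;z\Big).
\end{equation}

We write $\N=\{0,1,\ldots\}$, $v=1-u$ and $\xi=1-2u=\cos\theta$. To a pair $(q,d)$ with $q>0$ we attach the numbers
$$a=\frac{d-1}2,\quad \nu=\frac d2-1,\quad r=|q-a|-a,\quad \lambda=r(r+d-1),\quad l=r+\nu,$$
and the functions
$$\varphi_{r,d}(u)=\F\Big(-r,r+d-1;\frac d2;u\Big),\qquad f_{l,\nu}(u)=\F(-l,l+1;\nu+1;u).$$
Euler's identity gives $\varphi_{r,d}=v^{-\nu}f_{l,\nu}$. Note that $r\geq-a$, that $l\geq-\frac12$, and that $\lambda$ is a strictly increasing function of $r$. The objects attached to $(q_i,d)$ are denoted by $r_i,\lambda_i,l_i,\varphi_i,f_i$. Those attached to $(Q,k)$ are denoted by $A,N,R,\Lambda,L,\Phi,\Psi$, in the order of the definitions above.

\st{Proposition 1.} Let $d,k>1$ and $n\geq2$. Let $U^{(1)},\ldots,U^{(n)}$ be independent copies of $U_d$, independent of $X$. Then $\sum X_iU^{(i)}\sim U_k$ if and only if
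\begin{equation}\label{E0}
F_{q_1,d}\cdots F_{q_n,d}=F_{Q,k},
\end{equation}
and this is equivalent to
\begin{equation}\label{E}
\varphi_1\cdots\varphi_n=\Phi .
\end{equation}
These conditions imply $k>d$ and $R=r_1+\cdots+r_n$. For an integer $d$, they hold if and only if $W$ is hyperuniform of type $k$.

\vspace{4mm}\noindent Before the proof we collect the properties of $\varphi=\varphi_{r,d}$ that will be used.

\st{Lemma 2.} Let $d>1$ and $r\geq-a$.
\begin{enumerate}
\item We have
\begin{equation}\label{ODE}
(1-\xi^2)\varphi_{\xi\xi}-d\,\xi\varphi_\xi+\lambda\varphi=0,
\end{equation}
so the zeros of $\varphi$ other than $u=1$ are simple. With $x=\lambda/d$,
\begin{equation}\label{LOG}
\log\varphi=-2xu-\Big(2x+\frac{4x(x-1)}{d+2}\Big)u^2+O(u^3).
\end{equation}
In particular, $\varphi_{r_1,d}\cdots\varphi_{r_m,d}=\varphi_{r,d}^m$ implies $r_1=\cdots=r_m=r$.

\item $\varphi$ is a polynomial if and only if $r\in\N$. It then has degree $r$, all its zeros are in $(0,1)$, $\varphi(1)=(-1)^r$, and $\varphi$ is proportional to
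\begin{equation}\label{GEG}
\sum_{j=0}^r\frac{(a)_j(a)_{r-j}}{j!\,(r-j)!}\,e^{\ii(r-2j)\theta}.
\end{equation}

\item For $q=-r$ and for $q=r+d-1$ we have $\varphi=\xi^{-q}F_{q,d}(1-\xi^{-2})$ near $u=0$ and for $u<0$. Moreover $\varphi=\xi^{r+o(1)}$ as $\xi\to+\infty$.

\item Let $r\notin\N$. If $\nu=0$, then $\varphi/\log v$ has a finite nonzero limit at $u=1$. If $\nu\neq0$, put
$$\alpha=\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(-r)\Gamma(r+d-1)}\neq0.$$
For $\nu>0$ we have $f_{l,\nu}(1)=\alpha$. For $\nu\notin\Z$,
\begin{equation}\label{CON}
\varphi(u)=\alpha\,v^{-\nu}f_{l,-\nu}(v)+\frac{\sin\pi l}{\sin\pi\nu}\,\varphi(v).
\end{equation}
For a positive integer $\nu$ we have $f_{l,\nu}(u)=g(v)+h(v)v^\nu\log v$, with $g,h$ holomorphic at $0$. Here $h=0$ if $l\in\N$, and $h(0)\neq0$ otherwise.
\end{enumerate}

\st{Proof of Lemma 2.} Equation (\ref{ODE}) is the hypergeometric equation, and (\ref{LOG}) comes from the first three terms of the series. If the product equals $\varphi_{r,d}^m$, then (\ref{LOG}) gives $\sum x_i=mx$ and $\sum x_i^2=mx^2$. Hence all the $x_i$ equal $x$.

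Part 2 lists standard facts on Gegenbauer polynomials; (\ref{GEG}) is AS 22.3.12. The identity of part 3 is AS 15.3.31. With (\ref{F}) it gives $\varphi=\xi^r\,\E(1+U_d\sqrt{1-\xi^{-2}})^r$ for $\xi>1$. This expectation is $\xi^{o(1)}$, because $r\geq-a$ and $\E(1+U_d)^s<\infty$ for all $s>-a$. Part 4 consists of AS 15.3.10, 15.1.20, 15.3.6 and 15.3.11. $\square$

\st{Proof of Proposition 1.} The equivalence with (\ref{E0}) is the argument of Letac and Piccioni (2014). For positive $t_i$ one has $\E(\sum t_iX_i)^{-Q}=\prod t_i^{-q_i}$. Taking $t_i=1+yU^{(i)}$ shows that the left side of (\ref{E0}), at $z=y^2$, is $\E(1+y\sum X_iU^{(i)})^{-Q}$. This function determines the moments of $\sum X_iU^{(i)}$, hence its law. For an integer $d$, the law of the rotation invariant vector $W$ is determined by that of its first coordinate.

Since $Q=\sum q_i$, part 3 of Lemma 2 turns (\ref{E0}) into (\ref{E}) and gives $R=\sum r_i$. Finally, the coefficient of $z$ in (\ref{E0}) gives $k/d=Q(Q+1)/\sum q_i(q_i+1)>1$. $\square$

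\vspace{4mm}\noindent We shall also need the classical count of the zeros, for which we include a proof.

\st{Lemma 3.} If $d>2$, then $\varphi_{r,d}$ has exactly $Z(r)=\max(0,\lceil r\rceil)$ zeros in $(0,1)$.

\st{Proof.} For $r\leq0$ the Taylor coefficients are nonnegative, and for $r\in\N$ Lemma 2 applies. For the other values we use Sturm's method. Let $\varphi=\varphi_{s,d}$ and $\chi=\varphi_{t,d}$ with $s>t\geq0$, and put $\omega=(uv)^{d/2}(\varphi'\chi-\varphi\chi')$. By (\ref{ODE}), $\omega'$ is a negative multiple of $(uv)^\nu\varphi\chi$.

Suppose that, after changes of sign, $\varphi$ and $\chi$ are positive on $(u_0,u_1)$, where $u_0=0$ or $\chi(u_0)=0$. Then $\omega(u_0)\leq0$ and $\omega$ is strictly decreasing on the interval. So $u_1<1$ cannot be a zero of $\chi$, since this would give $\omega(u_1)\geq0$. Nor can we have $u_1=1$ with $\chi$ a polynomial, since then $(\varphi/\chi)'\leq-cv^{-d/2}$ near $1$ with $c>0$, and $\varphi/\chi\to-\infty$.

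Now let $j-1<r<j$ with $j\geq1$ an integer. The choice $(s,t)=(r,j-1)$ shows that $\varphi_{r,d}$ has at least $j$ zeros. The choice $(s,t)=(j,r)$ shows that it has at most $j$. $\square$

\section{Hyperuniformity}

Here is the solution of (\ref{E0}). By Proposition 1, it also says when a Dirichlet average of iid symmetric beta variables is again a symmetric beta variable on the same interval.

\st{Theorem 4.} Let $d,k>1$ be real, $n\geq2$ and $q_1,\ldots,q_n>0$. Then (\ref{E0}) holds if and only if, up to the order of the $q_i$, one of the following occurs.
\begin{enumerate}
\item $q_1\in\{d-1,d\}$, $q_2=\cdots=q_n=d-1$ and $k=n(d-1)+1$.
\item $d>2$, $q_1\in\{\frac d2-1,\frac d2\}$, $q_2=\cdots=q_n=\frac d2-1$ and $k=n(d-2)+2$.
\item $n\geq4$, $d=\frac{n-1}{n-3}$, $q_1=d+1$, $q_2=d$, $q_3=\cdots=q_n=d-1$ and $k=3d$.
\item $d=n=3$, $(q_1,q_2,q_3)$ is $(\frac13,\frac23,\frac23)$ or $(\frac13,\frac23,\frac43)$, and $k=5$.
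\end{enumerate}

\st{Theorem 5.} Let $W$ be a Dirichlet random walk in $\R^d$ with $n\geq2$ steps. The following are equivalent.
\begin{enumerate}
\item $\|W\|^2$ has a beta distribution.
\item $W$ is hyperuniform.
\item $d\geq2$, and either $W$ belongs to family 1 or 2 of Theorem 4, or it is one of the four walks in the table of Section 1.
\end{enumerate}

\st{Proof of Theorem 5.} For $d=1$ we have $\Pr(\|W\|=1)>0$, and all three statements fail. Let $d\geq2$. Statements 2 and 3 are equivalent by Proposition 1 and Theorem 4, because $\frac{n-1}{n-3}$ is an integer greater than 1 only for $n=4,5$. To see that 1 implies 2, it suffices to show that $\Pr(\|W\|\leq\epsilon)$ is of exact order $\epsilon^d$. This forces the first parameter of the beta law to be $d/2$.

For each $i$ write
$$W=\frac{V_i+W_i}{1+\|V_i\|},\qquad V_i=\frac{X_i\Theta_i}{1-X_i},\qquad W_i=\sum_{j\neq i}\frac{X_j\Theta_j}{1-X_i}.$$
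The vectors $V_i$ and $W_i$ are independent, $\|W_i\|\leq1$, and $V_i$ has a positive continuous density on $\R^d\setminus\{0\}$. The lower bound follows from $\|W\|\leq\|V_1+W_1\|$ and $\Pr(W_1\neq0)>0$. For the upper bound, note that some $X_i$ is at least $1/n$. For this $i$, the inequality $\|W\|\leq\epsilon\leq\frac13$ implies $1/n\leq\|V_i\|\leq2$ and $\|V_i+W_i\|\leq3\epsilon$. This event has probability $O(\epsilon^d)$. $\square$

\st{Comment.} Taking $k=d+2$, we find that $W$ is uniform in the unit ball for exactly ten sets of parameters:
$$\begin{array}{ll}
d=2:&(1,1,1),\ (2,1,1);\\[1mm]
d=3:&(2,2),\ (3,2),\ (\frac12,\frac12,\frac12),\ (\frac32,\frac12,\frac12),\ (\frac13,\frac23,\frac23),\ (\frac13,\frac23,\frac43);\\[1mm]
d=4:&(1,1),\ (2,1).
\end{array}$$

\st{Proof of Theorem 4, sufficiency.} Families 1 and 2 are those of Le Ca\"er. For them (\ref{E}) follows from $\varphi_{0,d}=1$, $\varphi_{1,d}=\xi$ and $\varphi_{-\nu,d}=v^{-\nu}$. In case 3 we have $R=3$ and $k=3d$, and (\ref{E}) reads
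$$\frac{(d+1)\xi^2-1}{d}\cdot\xi=\frac{(k+3)\xi^3-3\xi}{k}.$$

In case 4 the two triples have the same $r_i$ and the same $R=-\frac53$. They give the same equation (\ref{E}), so it is enough to check (\ref{E0}) for the first one. For $0<y<1$ put $s=(1+y)^{1/3}$ and $t=(1-y)^{1/3}$. By (\ref{F}),
$$F_{2/3,3}(y^2)=\frac{3(s-t)}{s^3-t^3},\qquad F_{1/3,3}(y^2)=\frac{3(s^2-t^2)}{2(s^3-t^3)},$$
$$F_{5/3,5}(y^2)=\frac{6}{(s^3-t^3)^3}\int_{t^3}^{s^3}(s^3-w)(w-t^3)w^{-5/3}dw=\frac{27(s+t)(s-t)^3}{2(s^3-t^3)^3}.$$
Thus $F_{1/3,3}F_{2/3,3}^2=F_{5/3,5}$. $\square$

\vspace{4mm}\noindent From now until the end of Section 5 we assume (\ref{E}) and prove necessity. Let $I=\{i:\ r_i\notin\N\}$ be the set of the non-polynomial factors, and let $m=|I|$. Recall that $N>\nu$.

\st{Proposition 6.} Either $m=0$, or $d>2$, $m\geq2$ and $N=m\nu$.

\st{Proof.} Assume $m\geq1$ and let $u\to1$, using parts 2 and 4 of Lemma 2. If $d>2$, then $|\Phi|$ is of exact order $v^{-m\nu}$. Hence $\Phi$ is not a polynomial and $N=m\nu$. As $N>\nu$, we get $m\geq2$. If $d=2$, then $|\Phi|$ is of exact order $|\log v|^m$. This is impossible, since $N>0$ and so $|\Phi|$ is either bounded or of order $v^{-N}$.

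Let $1<d<2$, so that $-\frac12<\nu<0$. By (\ref{CON}) each $\varphi_i$, and hence $\Phi$, is a constant plus $O(v^{-\nu})$. If $\Phi$ were not a polynomial, it would be unbounded (for $N\geq0$) or contain a nonzero term in $v^{-N}$ (for $\nu<N<0$). So $\Phi$ is a polynomial. In particular $\Phi(1)\neq0$, and for $i\in I$ both coefficients in (\ref{CON}) are nonzero.

Continue (\ref{E}) analytically once around $u=1$. The polynomials do not change, while the first term of (\ref{CON}) is multiplied by the non-real number $e^{-2\pi\ii\nu}$. The two terms of (\ref{CON}) are real independent solutions of (\ref{ODE}), so they have no common zero in $(0,1)$. Therefore the continuation of $\varphi_i$, $i\in I$, has no zero in $(0,1)$. It follows that the polynomials $\Phi$ and $\prod_{i\notin I}\varphi_i$ have the same zeros with the same multiplicities, and so they are equal. Then $\prod_{i\in I}\varphi_i=1$. Part 1 of Lemma 2 gives $r_i=0$ for $i\in I$, a contradiction. $\square$

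\section{The case of polynomial factors}

\noindent\textbf{Proposition 7.} If $m=0$, we are in case 1 or case 3 of Theorem 4.

\st{Proof.} We have $q_i=d-1+r_i$ and $Q=k-1+R$, with $R=\sum r_i$. Hence
$$k=n(d-1)+1,\qquad A=na.$$
If $R\leq1$ we are in case 1. Assume $R\geq2$, so that $z=\Lambda/k-1$ is positive.

We first compare the expansions of (\ref{E}) at $\xi=1$ and at $\xi=0$. By (\ref{ODE}), up to an additive constant and to $O(\xi^6)$,
\begin{align*}
\log|\varphi_{r,d}|&=-\frac\lambda2\xi^2-\frac{\lambda(\lambda+d+1)}{12}\xi^4&&\text{for even }r,\\
\log|\varphi_{r,d}/\xi|&=-\frac{\lambda-d}6\xi^2-\frac{(\lambda-d)(\lambda+2d+9)}{180}\xi^4&&\text{for odd }r.
\end{align*}
At most one $r_i$ is odd, because the zeros of $\Phi$ are simple. If none were odd we would get $\Lambda=\sum\lambda_i$, whereas (\ref{LOG}) gives $\Lambda=\frac kd\sum\lambda_i$. So exactly one is odd, say $r_1$. Put
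$$p=\lambda_1-d\geq0,\qquad S_1=\sum_{i\geq2}\lambda_i,\qquad S_2=\sum_{i\geq2}\lambda_i^2.$$
Formula (\ref{LOG}) and the expansions at $\xi=0$ give
\begin{align}
p+S_1=dz,\qquad p+3S_1&=kz,\label{P1}\\
p(p+d)+S_2-dS_1&=d^2z(z+1)\frac{d+2}{k+2},\label{P2}\\
p(p+3d+9)+15S_2+15(d+1)S_1&=kz(kz+3k+9).\label{P3}
\end{align}
From (\ref{P1}) we get $p=(3d-k)z/2$ and $S_1=(k-d)z/2>0$. Thus $d<k\leq3d$. Subtract 15 times (\ref{P2}) from (\ref{P3}), substitute these values and divide by $z$. This gives
\begin{align*}
&z\Big[k^2+\frac72(3d-k)^2-15d^2\,\frac{d+2}{k+2}\Big]\\
&\qquad=\frac{(9-12d)(3d-k)+15(2d+1)(k-d)}2-3k(k+3)+15d^2\,\frac{d+2}{k+2}.
\end{align*}
Both sides contain the factor $3(k-d)/(2(k+2))$. Removing it, we obtain
\begin{equation}\label{P4}
z\Delta=2(k+2-d)(5d-k-2),\qquad \Delta=(3k-11d)(k+2)+10d^2 .
\end{equation}
The right side is positive, hence $\Delta>0$.

\cs{Case $k=3d$.} Here $p=0$, so $r_1=1$. Also $\Delta=4d(d-1)$, so (\ref{P4}) gives $S_1=dz=2(d+1)$. This is the value of $\lambda$ for $r=2$. Thus one of the even $r_i$ equals 2 and the others vanish. Since $n(d-1)+1=3d$, we are in case 3.

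\cs{Case $k<3d$.} We show that this cannot happen. Now $p>0$, so $r_1\geq3$, $p\geq2(d+3)$ and $R\geq5$. No $r_i$ equals 1.

We use the expansion at $\xi=\infty$. Put $w=e^{-2\ii\theta}$ and $\zeta=w/(w-1)$. By (\ref{GEG}), $\varphi_{r,d}$ is a constant times $e^{\ii r\theta}\Pi_{r,a}(w)$, where $\Pi_{r,a}$ is the series $\F(a,-r;1-r-a;w)$ stopped at degree $r$. Since $A=na$, equation (\ref{E}) becomes
$$\prod_{i=1}^n(1-w)^a\Pi_{r_i,a}(w)=(1-w)^A\Pi_{R,A}(w).$$
For $r\geq2$, Pfaff's identity (AS 15.3.4) shows that $(1-w)^a\Pi_{r,a}$ agrees with $\F(a,1-a;1-r-a;\zeta)$ modulo $\zeta^3$. Its logarithm is therefore $b\zeta-c\zeta^2/2+O(\zeta^3)$, where
$$b=\frac{a(a-1)}{r+a-1},\qquad c=\frac{b(2-b)}{r+a-2}.$$
For $r=0$ the same expansion holds with $b=a$ and $c=-a$. Write $b_i,c_i$ and $B,C$ for the coefficients attached to $(r_i,a)$ and $(R,A)$. Then
\begin{equation}\label{P5}
\sum b_i=B,\qquad\sum c_i=C.
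\end{equation}

Suppose first that $d\leq3$. Then $a\leq1$ and all the $c_i$ are $\leq0$. We claim that $k>3$. Indeed $\Delta$ is convex in $d$, equals $(3k+4)(k-3)$ at $d=1$, and equals $2k(k-8)$ at $d=k$. So $k\leq3$ would give $\Delta\leq0$. Hence $3<k<9$, that is $1<A<4$, and $0<B\leq A(A-1)/(A+4)<2$. Thus $C>0$, which contradicts (\ref{P5}).

Suppose now that $d>3$. Then $n(d-1)+1<3d$ forces $n\leq3$. For $n=2$ we have $\Delta=-11d-3<0$. So $n=3$ and $k=3d-2$, and (\ref{P1}), (\ref{P4}) give
$$p=z=\frac{4d}{2d-9},\qquad S_1=(d-1)z.$$
Since $p\geq2(d+3)$ we have $d<6$, that is $1<a<\frac52$. By (\ref{P2}),
$$S_2=\frac{d-1}3\,z\big((d+3)z+4d\big)=(d-1)(d-2)z^2<S_1^2,$$
so $r_2$ and $r_3$ are both nonzero. Therefore $0<b_i\leq a(a-1)/(a+1)<\frac43$ for $i=1,2,3$. This gives $c_i>2b_i^2/(3a(a-1))$, and by the Cauchy--Schwarz inequality
$$\sum c_i>\frac{2B^2}{9a(a-1)}.$$
On the other hand $A(A-1)=3a(3a-1)$ exceeds both $2$ and $9a(a-1)$, so
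$$C=\frac{B^2(2-B)}{A(A-1)-B}\leq\frac{2B^2}{A(A-1)}<\frac{2B^2}{9a(a-1)}.$$
This again contradicts (\ref{P5}). $\square$

\section{The case of non-polynomial factors}

In this section $d>2$, $m\geq2$ and $N=m\nu$. Multiplying (\ref{E}) by $v^N$ gives
\begin{equation}\label{G}
\prod_{i\in I}f_i\prod_{i\notin I}\varphi_i=\Psi,
\end{equation}
and each function in (\ref{G}) has a finite nonzero limit at $u=1$. For $\nu\notin\Z$ and $i\in I$, formula (\ref{CON}) reads
\begin{equation}\label{KAP}
f_i(u)=\alpha_if_{l_i,-\nu}(v)\big(1+\kappa_iv^\nu\rho_i(v)\big),\qquad \kappa_i=\frac{\sin\pi l_i}{\alpha_i\sin\pi\nu},\quad\rho_i=\frac{\varphi_i}{f_{l_i,-\nu}}.
\end{equation}
Note that $\kappa_i=0$ exactly when $l_i\in\N$.

\st{Lemma 8.} If $d$ is an odd integer, then $\sum_{i\in I}\kappa_i=0$. For every other $d>2$ we have $l_i\in\N$ for all $i\in I$.

\st{Proof.} Let first $\nu$ be an integer, and let $j$ be the number of $i\in I$ with $l_i\notin\N$. Both sides of (\ref{G}) are polynomials in $\log v$ with coefficients holomorphic at $v=0$. The left side has degree $j$, and its leading coefficient vanishes to order exactly $j\nu$. The right side has degree at most 1, and the coefficient of $\log v$ vanishes to order at least $N>\nu$. Hence $j=0$.

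Let now $\nu\notin\Z$. By Lemma 2, $\log|\Psi|$ is a power series in $v$ plus $O(v^N|\log v|)$. By (\ref{G}) and (\ref{KAP}), the same is true of
$$\sum_{i\in I}\log\big(1+\kappa_iv^\nu\rho_i(v)\big).$$
The coefficient of $v^\nu$ gives $\sum\kappa_i=0$, which settles the odd dimensions. It remains to treat $2\nu\notin\Z$. If $m\geq3$, then $2\nu<N$, and the coefficient of $v^{2\nu}$ gives $\sum\kappa_i^2=0$.

If $m=2$, say $I=\{1,2\}$, then the expansion of $\Psi$ contains only exponents in $\N$ and in $2\nu+\N$. The exponents in $\nu+\N$ on the left of (\ref{G}) must cancel, so $\kappa_1\rho_1+\kappa_2\rho_2=0$. Suppose that $\kappa_1=-\kappa_2\neq0$. Then $\rho_1=\rho_2$. Since
$$\rho_i'(0)=\frac{2\nu\lambda_i}{1-\nu^2}+\frac{\nu(\nu+1)}{1-\nu},$$
we get $r_1=r_2$. Hence $\kappa_1=\kappa_2$, a contradiction. $\square$

\st{Lemma 9.} Assume that $r_i=0$ for all $i\notin I$. Assume also that $\nu>1$, or that $l_i\in\N$ for all $i\in I$. Then $l_i=0$ for all $i\in I$, and we are in case 2 of Theorem 4.

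\st{Proof.} The function $f=f_{l,\nu}$ satisfies
$$u(1-u)f''+(\nu+1-2u)f'+l(l+1)f=0.$$
If $f(1)\neq0$, and if $f$ is a polynomial or $\nu>1$, then
$$(\nu+1)f'(0)=-l(l+1)=(\nu-1)f'(1)/f(1).$$
For a polynomial this is the equation at $u=0$ and $u=1$. For $\nu>1$ it follows from Gauss's formula AS 15.1.20, applied to $f$ and $f'$.

Put $s_0=\Psi'(0)$ and $s_1=\Psi'(1)/\Psi(1)$. Summing these relations over the factors of $\Psi=\prod_{i\in I}f_i$ gives $(\nu+1)s_0=(\nu-1)s_1$. Applying them to $\Psi$ itself gives $(N+1)s_0=(N-1)s_1$. Since $N\neq\nu$, we get $s_0=s_1=0$. Thus $L=0$ and $\prod_{i\in I}\varphi_i=v^{-m\nu}=\varphi_{-\nu,d}^m$. By part 1 of Lemma 2, all the $l_i$ with $i\in I$ vanish.

This means that $q_i\in\{\nu,\nu+1\}$ for $i\in I$, and that $Q\in\{m\nu,m\nu+1\}$. An index $i\notin I$ would contribute $q_i=d-1>1$ to $Q$. So $m=n$, and at most one $q_i$ equals $\nu+1$. $\square$

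\vspace{4mm}\noindent The count of zeros now shows that the first assumption of Lemma 9 always holds.

\st{Lemma 10.} We have $r_i\leq0$ for all $i$.

\st{Proof.} Suppose that some $r_i$ is positive. By Lemma 3, $R>0$ and
$$\sum Z(r_i)=Z(R)<R+1=\sum r_i+1.$$
The numbers $\epsilon_i=Z(r_i)-r_i$ are positive for $i\in I$ and zero otherwise, and we have just shown that
\begin{equation}\label{EPS}
\sum_{i\in I}\epsilon_i<1.
\end{equation}
Let $J=\{i:\ q_i<a\}\subset I$ and $\sigma=\sum_{i\in J}q_i$. For $i\in J$ we have $\epsilon_i=-r_i=q_i$. Hence $\sigma<1$, and $|J|<n$ because some $r_i$ is positive. For $i\notin J$ we have $r_i=q_i-2a$, and also $R=Q-2A$. So the relation $R=\sum r_i$ becomes
\begin{equation}\label{CNT}
2m\nu+1=(n-|J|)(2\nu+1)+2\sigma .
\end{equation}
Since $m\leq n$ and $n\geq2$, this shows that $J$ is not empty.

Let $d$ be an odd integer. Then $2\nu\in\Z$, and (\ref{CNT}) gives $\sigma=\frac12$. With (\ref{EPS}) we get $0<\epsilon_i\leq\frac12$, and so $r_i>-1$, for all $i\in I$. Since $\cos\pi\nu=0$, the reflection formula turns (\ref{KAP}) into
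$$\kappa_i=\frac{\pi\,\Gamma(r_i+d-1)}{\Gamma(\nu)\Gamma(\nu+1)\Gamma(r_i+1)}\cot\pi\epsilon_i\geq0 .$$
By Lemma 8 all the $\epsilon_i$, $i\in I$, equal $\frac12$. This contradicts (\ref{EPS}), as $m\geq2$.

For the other values of $d$, Lemma 8 says that the $f_i$, $i\in I$, are polynomials. For $i\in J$ the integer $l_i=\nu-q_i$ lies in $(\nu-1,\nu)$, so it has a value $l$ independent of $i$. We claim that $m=n$.

If $l=0$, then $\sigma=|J|\nu$, and (\ref{CNT}) reads $2m\nu+1=2n\nu+n-|J|$. This forces $m=n$. If $l\geq1$, then $f_{l,\nu}$ has a complex zero, different from $0$ and $1$. Such zeros of $\Psi$ are simple, so $|J|=1$. Then (\ref{CNT}) gives $2m\nu+1>2(n-1)\nu+1$, and again $m=n$.

Lemma 9 now applies and gives $r_i=-\nu<0$ for all $i$, a contradiction. $\square$

\st{Proposition 11.} If $m\geq1$, we are in case 2 or case 4 of Theorem 4.

\st{Proof.} By Lemma 10, $r_i=0$ for $i\notin I$.

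\cs{Case $d\neq3$.} If $d$ is an odd integer then $\nu>1$. Otherwise $l_i\in\N$ for $i\in I$, by Lemma 8. In both cases Lemma 9 concludes.

\cs{Case $d=3$.} Here $k=m+2$. For $i\in I$ put $\mu_i=r_i+1=|q_i-1|\in[0,1)$. By AS 15.1.16, $\varphi_i=\sin(\mu_i\theta)/(\mu_i\sin\theta)$. Therefore
$$P(\theta)=\Phi\sin^m\theta=\prod_{i\in I}\frac{\sin\mu_i\theta}{\mu_i}$$
is an entire function, where a factor with $\mu_i=0$ is read as $\theta$. With $K=\Lambda+m$, equation (\ref{ODE}) for $\Phi$ becomes
\begin{equation}\label{PD}
(P''+KP)\sin\theta=(m-1)P'\cos\theta .
\end{equation}
The zeros of a nonzero entire solution of (\ref{PD}) are simple outside $\pi\Z$. Those in $\pi\Z$ have order exactly $m$, as the lowest order terms of (\ref{PD}) show.

No $\mu_i$ vanishes. Indeed, if $h\geq1$ of them vanish, write $P=\theta^hP_0$. The functions $\theta^je^{\ii\omega\theta}$ are linearly independent, so $P_0$ also solves (\ref{PD}). It has order $m-h$ at $0$, which forces $h=m$. Then $P_0=1$ and $K=0$, but $\theta^m$ does not solve (\ref{PD}) with $K=0$.

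Now write $\prod_{i\in I}(1-w^{\mu_i})=\sum_\gamma c_\gamma w^\gamma$ and $S=\sum_{i\in I}\mu_i$. Up to a constant factor, $P=\sum_\gamma c_\gamma e^{\ii(2\gamma-S)\theta}$. Let $0\leq\gamma<1$ and $\omega=2\gamma-S$. Since $c_{\gamma-1}=0$, the coefficient of $e^{\ii(\omega-1)\theta}$ in (\ref{PD}) gives
$$c_\gamma\big(\omega^2+(m-1)\omega-K\big)=0.$$
So at most two exponents $\gamma\in[0,1)$ have $c_\gamma\neq0$. They are $0$ and $\mu=\min\mu_i$. If $t$ of the $\mu_i$ equal $\mu$, we obtain
\begin{equation}\label{CY}
\prod_{i\in I}(1-w^{\mu_i})=1-tw^\mu+O(w)\qquad(w\downarrow0).
\end{equation}
If $t=1$, the product of the other $m-1\geq1$ factors would be $1+O(w)$, which is false since $\mu_i<1$. So $t\geq2$, and $\pi/\mu$ is a multiple zero of $P$. Hence $M=1/\mu\geq2$ is an integer, and all $m$ factors of $P$ vanish at $M\pi$. Thus each $\mu_i$ is one of the numbers $j/M$ with $1\leq j<M$.

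If $M=2$, then all the $l_i=\mu_i-\frac12$ vanish and Lemma 9 applies. Let $M\geq3$, and let $t_j$ be the number of $i\in I$ with $\mu_i=j/M$. Then (\ref{CY}) says that
$$\prod_{j<M}(1-x^j)^{t_j}\equiv1-tx\pmod{x^M},$$
and this determines $t_1,\ldots,t_{M-1}$ successively. The cyclotomic identity (see Metropolis and Rota (1983)) states that $1-tx=\prod_{j\geq1}(1-x^j)^{n_j}$, where $n_j$ is the number of aperiodic necklaces of length $j$ in $t$ colours. So $t_j=n_j$ for $j<M$.

We have $n_2=t(t-1)/2$. For $j\geq3$ we have $n_j\geq2$, because of the necklaces $0\ldots01$ and $01\ldots1$. On the other hand $t_{M-1}\leq1$, since $P$ cannot have a multiple zero at $\pi M/(M-1)\notin\pi\Z$. Therefore $M=3$ and $t=2$, and the $\mu_i$ are $\frac13,\frac13,\frac23$.

It follows that $m=3$, $k=5$ and $R=-\frac53$, that is $Q\in\{\frac53,\frac73\}$. Two of the $q_i$ belong to $\{\frac23,\frac43\}$, one belongs to $\{\frac13,\frac53\}$, and any others equal $2$. The only choices with sum $\frac53$ or $\frac73$ are those of case 4. $\square$

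\vspace{4mm}\noindent Propositions 6, 7 and 11 complete the proof of Theorem 4.

\section{Limits of Dirichlet walks}

Let $d\geq1$ be an integer and $q_0\geq0$. Let $q_1,q_2,\ldots$ be an empty, finite or infinite sequence of positive numbers, with $0<Q=q_0+\sum_{i\geq1}q_i<\infty$. Let $\tau$ be the uniform law on the unit sphere and let the $\Theta_i$ be iid with law $\tau$. Given the $\Theta_i$, define $W$ as the mean of a Dirichlet process with parameter $\eta=q_0\tau+\sum_{i\geq1}q_i\delta_{\Theta_i}$.

For $q_0=0$ and a finite sequence this is the walk studied above. For an empty sequence it is the limit $W^{q_0}_{\infty,d}$ of Letac and Piccioni (2014), who noted that it is hyperuniform for $d=1,2$.

\st{Theorem 12.} Assume that $q_0>0$ or that the sequence is infinite. Then $W$ is hyperuniform of type $k$ if and only if $q_0>0$ and one of the following occurs.
\begin{enumerate}
\item $d\in\{1,2\}$, the sequence is empty or reduces to $q_1=1$, and $k=d(q_0+1)$.
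\item $d=1$, $q_0=2$, the sequence is $1,2,4,\ldots,2^{n-1}$ up to order, and $k=3$.
\end{enumerate}

\st{Proof.} The formula of Cifarelli and Regazzini (1990) states that, given the $\Theta_i$ and for $\|y\|<1$, the expectation of $(1+\<y,W\>)^{-Q}$ is $\exp(-\int\log(1+\<y,x\>)\eta(dx))$. Averaging over the $\Theta_i$ gives the product of $\prod_{i\geq1}F_{q_i,d}$ and of $\lim_{j\to\infty}F_{q_0/j,d}^j$, evaluated at $\|y\|^2$. As in Proposition 1, hyperuniformity of type $k>d$ is then equivalent to
\begin{equation}\label{INF}
e^{q_0\psi}\prod_{i\geq1}\varphi_i=\Phi,\qquad\psi(u)=\sum_{j\geq1}\frac{(d-1)_j}{(d/2)_j}\frac{u^j}{j}.
\end{equation}

Let $d\geq2$ and $q_i\leq a$, which holds for all but finitely many $i$. The ratio of the $j$th Taylor coefficients of $\varphi_i$ and $q_i\psi$ is
$$\prod_{s=1}^{j-1}\Big(1+\frac{q_i}s\Big)\prod_{s=0}^{j-1}\Big(1-\frac{q_i}{d-1+s}\Big).$$
It is positive and bounded by a constant $c$ depending only on $d$. So the product in (\ref{INF}) converges in the unit disc, and $1\leq\varphi_i\leq1+cq_i\psi$ on $[0,1)$ for these $i$. By Lemma 2, each of the other factors stays away from $0$ as $u\to1$.

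\cs{Case $d\geq3$.} As $u\to1$, the function $\psi$ and each non-polynomial factor are of exact order $v^{-\nu}$. So the left side of (\ref{INF}) grows faster than any power of $1/v$, whereas $\Phi=O(v^{-N})$. There is no solution.

\cs{Case $d=2$.} Here $\psi=-\log v$. By dominated convergence, $\log|\prod\varphi_i|=o(\psi)$ as $u\to1$. The left side of (\ref{INF}) is unbounded, so $\Phi$ is not a polynomial. Comparing the orders gives $N=q_0$ and $\prod\varphi_i=\Psi$. As $\Psi$ is bounded, all the $\varphi_i$ are polynomials. Thus $q_i=r_i+1\geq1$, and their number $n$ is finite.

If $n\geq1$, then $\Psi$ has degree $L=|Q-A|-\frac12=\sum r_i+n-1$, so $n=1$. The coefficient of $u$ gives $r_1(r_1+1)=r_1(r_1+1)/(N+1)$, hence $r_1=0$. Conversely, for the sequences of statement 1 both sides of (\ref{INF}) equal $v^{-q_0}$.

\cs{Case $d=1$.} Here $\psi=0$, and (\ref{INF}) reads $\prod\cos q_i\theta=\Phi$. The left side is a constant plus $O(v^{1/2})$ at $u=1$, and $N>-\frac12$. As in Proposition 6, $\Phi$ is a polynomial, of degree $R=Q-2A$. For an empty sequence this gives $k=q_0+1$.

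Otherwise, $\prod\cos q_i\theta$ is the characteristic function of $\sum\pm q_i$ with independent fair signs. By (\ref{GEG}) this variable has support $\{R,R-2,\ldots,-R\}$. So the $q_i$ are integers with sum $R$, and $q_0=2A=k-1$. The ratio of the masses at $R-2$ and $R$ is $AR/(A+R-1)>0$. It also equals the number of $q_i$ equal to $1$, which is at most one because the zeros of $\Phi$ are simple. Hence $(A-1)(R-1)=0$.

The case $R=1$ is in statement 1, and then $\Phi=\cos\theta$. For $A=1$ the equation becomes $\prod(1+w^{q_i})=1+w+\cdots+w^R$. It holds exactly when the $q_i$ are $1,2,4,\ldots,2^{n-1}$. $\square$

\section{References}

\noindent\textsc{Abramowitz, M. and Stegun, I.A.} (1964) \textit{Handbook of Mathematical Functions.} National Bureau of Standards, Washington.

\vspace{4mm}\noindent\textsc{Casini, E., Le Ca\"er, G. and Martinelli, A.} (2015) `Short hyperuniform random walks.' \textit{J. Stat. Phys.} \textbf{160}: 254--273.

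\vspace{4mm}\noindent\textsc{Cifarelli, D.M. and Regazzini, E.} (1990) `Distribution functions of means of a Dirichlet process.' \textit{Ann. Statist.} \textbf{18}: 429--442. Correction: \textbf{22} (1994): 1633--1634.

\vspace{4mm}\noindent\textsc{Le Ca\"er, G.} (2010) `A Pearson random walk with steps of uniform orientation and Dirichlet distributed lengths.' \textit{J. Stat. Phys.} \textbf{140}: 728--751.

\vspace{4mm}\noindent\textsc{Le Ca\"er, G.} (2015) `Two-step Dirichlet random walks.' arXiv:1501.00723.

\vspace{4mm}\noindent\textsc{Letac, G. and Piccioni, M.} (2014) `Dirichlet random walks.' \textit{J. Appl. Probab.} \textbf{51}: 1081--1099. Statements are numbered as in arXiv:1310.6279.

\vspace{4mm}\noindent\textsc{Metropolis, N. and Rota, G.-C.} (1983) `Witt vectors and the algebra of necklaces.' \textit{Adv. Math.} \textbf{50}: 95--125.

\vspace{4mm}\noindent\textsc{Roozegar, R.} (2015) `Certain family of some beta distributions arising from distribution of randomly weighted average.' arXiv:1508.01731.

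\vspace{4mm}\noindent\textsc{Van Assche, W.} (1987) `A random variable uniformly distributed between two independent random variables.' \textit{Sankhy\=a Ser. A} \textbf{49}: 207--211.

\end{document}
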